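\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[Singular Value Gaps via Random Exposure]{Singular Value Gaps of Sample Covariance Matrices via Random Exposure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Christoffersen, Luh,
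O'Rourke and Shearer on the gaps between the singular values of
$\Sigma^{1/2}M$. Here $M$ is an $n\times p$ matrix with iid entries of finite
fourth moment, and $\Sigma$ is a well-conditioned positive definite matrix. The
main step reveals the rows and columns of $M$ in a random order and applies
Jensen's inequality. This replaces the regularized least common denominator,
and no Littlewood--Offord theorem has to be quoted. The resulting bound is also
stronger: a given gap is at most $\delta n^{-1/2}$, while $\norm{M}=O(\sqrt n)$,
with probability $O(\delta+e^{-c\sqrt n})$.
\end{abstract}

\maketitle

\section{Introduction}

When the entries of a random matrix are discrete, two of its eigenvalues can
coincide with positive probability, and it takes some work to show that they
rarely do. Tao and Vu \cite{TVsimple} proved this for Wigner matrices, and
Nguyen, Tao and Vu \cite{NTV} obtained tail bounds for the individual gaps. Vu
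\cite{Vu} conjectured that the singular values of a random sign matrix are also
distinct with high probability.

For matrices with independent entries, the conjecture was settled in two
independent papers. Christoffersen, Luh, O'Rourke and Shearer \cite{CLOS}
bounded the gaps between the singular values of $\Sigma^{1/2}M$ under a fourth
moment assumption. Their proof uses the regularized least common denominator
(LCD) of Vershynin \cite{Ver}, and it imports from \cite{NTV} a small ball
theorem for this quantity and a construction of nets for its level sets. Han
\cite{Han} treated subgaussian entries with $\Sigma=I$. He obtained an
exponentially small error term by adapting the more demanding method of Campos,
Jenssen, Michelen and Sahasrabudhe \cite{CJMS}. The argument of \cite{CLOS} has
since been adapted to thin matrices in \cite{CEMQ}, and the conjecture for
symmetric matrices was proved in \cite{LOS}.

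In this paper, we prove the main theorem of \cite{CLOS} from first principles
and in a stronger form. Beyond elementary probability and linear algebra, the
proof uses only Cauchy's interlacing theorem and volume bounds for Euclidean
balls.

\subsection{Notation}

The letters $C$ and $c$ denote positive constants that may change from line to
line. They depend only on the parameters $\lambda_0,m_4,L,K$ introduced below.
We write $\norm{\cdot}$ for the Euclidean norm and the operator norm, $z_J$ for
the restriction of a vector $z$ to the coordinates in $J$, and $\wedge$ for the
intersection of events. The singular values of an $n\times p$ matrix $A$ with
$p\le n$ are $\sigma_1(A)\ge\dots\ge\sigma_p(A)$.

We use two standard volume bounds in $\RR^m$. A ball of radius $r$ has volume at
most $(5r/\sqrt m)^m$. For $0<t\le r$, any subset of such a ball contains a
$t$-net of itself with at most $(3r/t)^m$ points.

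\subsection{The model and assumptions}

The model is that of \cite{CLOS}.

\begin{assumption}\label{as:M}
The matrix $M$ is $n\times p$, with $\lambda_0 n\le p\le n$ for a constant
$\lambda_0>0$. Its entries are independent copies of a real random variable
$\xi$ with $\EE\xi=0$, $\EE\xi^2=1$ and $\EE\xi^4\le m_4$.
\end{assumption}

\begin{assumption}\label{as:S}
The matrix $\Sigma$ is $n\times n$, deterministic and positive definite, and
$\norm{\Sigma},\norm{\Sigma^{-1}}\le L^2$ for a constant $L\ge1$.
\end{assumption}

Fix $K\ge1$. We abbreviate $\sigma_i=\sigma_i(\Sigma^{1/2}M)$ and set
\[
\mathcal B_K=\{\norm{M}\le K\sqrt n\}.
\]

\subsection{Main results}

\begin{theorem}[Main result]\label{thm:main}
Under Assumptions \ref{as:M} and \ref{as:S}, there are constants $C,c>0$ such
that for every $\delta\ge0$,
\[
\max_{1\le i\le p-1}\PP\big(\sigma_i-\sigma_{i+1}\le\delta n^{-1/2}
\wedge\mathcal B_K\big)\le C\delta+Ce^{-c\sqrt n}.
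\]
\end{theorem}

Theorem \ref{thm:main} contains \cite[Theorem 1.3]{CLOS}, which is the following
statement with $\mathcal B_K$ replaced by the smaller event
$\mathcal B_K\wedge\{\sigma_p(M)\neq0\}$.

\begin{corollary}\label{cor:CLOS}
Under Assumptions \ref{as:M} and \ref{as:S}, there are constants $C',c'>0$ such
that whenever $n^{-c'}\le\alpha\le c'$ and $\delta\ge n^{-c'/\alpha}$,
\[
\max_{1\le i\le p-1}\PP\big(\sigma_i^2-\sigma_{i+1}^2\le\sigma_{i+1}\delta
n^{-1/2}\wedge\mathcal B_K\big)\le C'\frac{\delta}{\sqrt\alpha}.
\]
\end{corollary}

A union bound over $i$ controls the smallest gap.

\begin{corollary}\label{cor:min}
Under Assumptions \ref{as:M} and \ref{as:S}, for every $\delta\ge0$,
\[
\PP\Big(\min_{1\le i\le p-1}(\sigma_i-\sigma_{i+1})\le\delta n^{-3/2}\Big)
\le C\delta+Ce^{-c\sqrt n}+\PP(\mathcal B_K^c).
\]
In particular, $M^\T\Sigma M$ has a repeated eigenvalue with probability at most
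$Ce^{-c\sqrt n}+\PP(\mathcal B_K^c)$.
\end{corollary}

\begin{remark}
Compared with \cite{CLOS}, Theorem \ref{thm:main} removes the factor
$\alpha^{-1/2}$, and it is effective down to $\delta=e^{-c\sqrt n}$ instead of
$\delta=e^{-n^c}$. We do not recover the error term $e^{-cn}$ that Han
\cite{Han} obtains for subgaussian $\xi$ and $\Sigma=I$.
\end{remark}

\subsection{Proof Strategy}

Take $\Sigma=I$ for this discussion. As in \cite{NTV,CLOS}, a small gap forces
many columns of $M$ to be nearly orthogonal to a singular vector of the matrix
formed by the other columns. So one must show that singular vectors have no
arithmetic structure. Following \cite{CLOS}, we do this by a union bound over
approximate solutions of the two equations $Mv=\sigma w$ and $M^\T w=\sigma v$.

The difficulty is that these $n+p$ scalar equations are dependent, because each
entry of $M$ occurs in two of them. In \cite{CLOS} they are decoupled by
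selecting a short unstructured block of coordinates in each of $w$ and $v$. This
selection is the reason for the regularized LCD, its special nets, and the
parameter $\alpha$.

We select nothing. Give every row and column an independent uniform label in
$[0,1]$, and reveal them in decreasing order of label. A row with label $q$ then
has fresh entries in a random set of columns of density $q$. The expected
characteristic function of its fresh part is a product over all coordinates of
$v$, so it is controlled by a condition on the whole vector. The thinning costs
a factor $q^{-1/2}$ in the small ball bound. Since $\log q$ is integrable,
Jensen's inequality shows that the total cost is only $C^n$ (Proposition
\ref{prop:joint}). A condition on the whole vector also makes the nets easy: a
grid of cubes suffices (Lemma \ref{lem:net}).

Several ingredients come from earlier work. Jain, Sah and Sawhney \cite{JSS}
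exposed a symmetric matrix row by row at a total cost $C^n$, and reached the
same error term $e^{-c\sqrt n}$ for its least singular value. Their order is
deterministic and is built from a median of LCDs of blocks. Averaging over a
random order with Jensen's inequality is familiar from Radhakrishnan's proof of
Bregman's theorem \cite{Rad}. The quantity $\norm{\cdot}_\xi$ below is a variant
of one used by Tao and Vu \cite{TVcirc}, and Definition \ref{def:diffuse} is a
form of the randomized LCD of Livshyts, Tikhomirov and Vershynin \cite{LTV}.
Taking a union bound at the first scale where structure appears is due to
Rudelson and Vershynin \cite{RV}. Section \ref{sec:comp} condenses the
corresponding arguments of \cite{Ver,CLOS}. We prove all that we use from these
sources.

\subsection{Outline}

Section \ref{sec:tools} contains the small ball estimates, including the random
exposure argument. Section \ref{sec:comp} shows that singular vectors are far
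from sparse, and Section \ref{sec:incomp} shows that they have no arithmetic
structure. The main results are deduced in Section \ref{sec:proofs}. We assume
throughout that $n$ exceeds a large constant, since otherwise Theorem
\ref{thm:main} holds by enlarging $C$.

\section{Anti-concentration tools}\label{sec:tools}

Let $\varphi(s)=\EE e^{\mathrm{i}s\xi}$ and $s_0=m_4^{-1/2}\le1$. For
$y\in\RR^m$, define
\[
\norm{y}_\xi=\Big(\sum_{j=1}^m\big(1-|\varphi(y_j)|^2\big)\Big)^{1/2}.
\]

\begin{lemma}\label{lem:norm}
For all $y,y'\in\RR^m$, we have
$\norm{y\pm y'}_\xi\le\norm{y}_\xi+\norm{y'}_\xi$ and
\begin{equation}\label{eq:norm}
\frac12\sum_{j:\,|y_j|\le s_0}y_j^2\le\norm{y}_\xi^2\le\sum_{j}\min(1,y_j^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be the difference of two independent copies of $\xi$. Then
\[
1-|\varphi(s)|^2=\EE(1-\cos s\zeta)=2\,\EE\sin^2(s\zeta/2).
\]
The first claim follows from $|\sin(a\pm b)|\le|\sin a|+|\sin b|$ and
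Minkowski's inequality. The second follows from
$x^2/2-x^4/24\le1-\cos x\le x^2/2$, because $\EE\zeta^2=2$ and
$\EE\zeta^4=2\EE\xi^4+6\le8m_4$.
\end{proof}

We measure concentration with the function
\[
f(s)=\frac1{1+s^2}=\frac12\int_\RR e^{-|\theta|}e^{\mathrm{i}\theta s}\,d\theta,
\]
which satisfies $f(s)\ge e^{-s^2}$. If $X\in\RR^m$ consists of independent
copies of $\xi$, this formula gives, for all $z\in\RR^m$, $a\in\RR$ and $t>0$,
\begin{equation}\label{eq:Q}
\EE f\Big(\frac{\langle X,z\rangle-a}{t}\Big)\le
Q_t(z):=t\int_0^\infty e^{-t\theta}\prod_j|\varphi(\theta z_j)|\,d\theta .
\end{equation}
Note that $0<Q_t(z)\le1$, with $Q_t(z)=1$ if $z$ has no coordinates. Let $R$ be
a \emph{$q$-random} set, meaning that it contains each index independently with
probability $q$. Since $1-|\varphi|\ge\frac12(1-|\varphi|^2)$,
\begin{equation}\label{eq:thin}
\EE\prod_{j\in R}|\varphi(\theta z_j)|
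=\prod_j\big(1-q(1-|\varphi(\theta z_j)|)\big)
\le\exp\big(-\tfrac q2\norm{\theta z}_\xi^2\big).
\end{equation}

Our first estimate is weak, but it applies to every nonzero vector.

\begin{lemma}\label{lem:weak}
There is $\rho>0$, depending only on $m_4$, with the following property. If $G$
has $m$ rows and its entries are independent copies of $\xi$, then for all
vectors $y\ne0$ and $a$,
\[
\PP\big(\norm{Gy-a}\le\sqrt{\rho m}\,\norm{y}\big)\le e^{-\rho m}.
\]
\end{lemma}

\begin{proof}
We may assume $\norm{y}=1$. By \eqref{eq:norm} and \eqref{eq:thin} with $q=1$,
we have $\prod_j|\varphi(\theta y_j)|\le e^{-\theta^2/4}$ for
$0\le\theta\le s_0$. Hence $Q_1(y)\le1-2\rho$, where
$2\rho=\int_0^{s_0}e^{-\theta}(1-e^{-\theta^2/4})\,d\theta$. By Markov's
inequality, the independence of the rows and \eqref{eq:Q}, the probability is at
most $e^{\rho m}\EE e^{-\norm{Gy-a}^2}\le e^{\rho m}Q_1(y)^m\le e^{-\rho m}$.
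\end{proof}

The stronger estimates involve two parameters, $0<\gamma\le1$ and $\kappa\ge2$.
Later $\gamma$ will be a constant and $\kappa$ a small multiple of $\sqrt n$.

\begin{definition}\label{def:diffuse}
A vector $z$ is \emph{$D$-diffuse} if
$\norm{\theta z}_\xi\ge\min(\gamma\theta,\kappa)$ for all $0\le\theta\le D$.
\end{definition}

\begin{lemma}\label{lem:one}
Let $z$ be $D$-diffuse and $t\ge\max(\kappa/D,e^{-\kappa})$. If $R$ is
$q$-random with $2/\kappa\le q\le1$, then
\[
\EE\, Q_t(z_R)\le\frac{4t}{\gamma\sqrt q}.
\]
\end{lemma}

\begin{proof}
The right side of \eqref{eq:thin} is at most
$e^{-q\gamma^2\theta^2/2}+e^{-q\kappa^2/2}$ for $\theta\le D$, and at most $1$
for $\theta>D$. Integrating against $te^{-t\theta}\,d\theta$ gives
\[
\EE\, Q_t(z_R)\le\sqrt{\frac\pi2}\,\frac{t}{\gamma\sqrt q}
+e^{-q\kappa^2/2}+e^{-tD}.
\]
Each of the last two terms is at most $e^{-\kappa}\le t$.
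\end{proof}

We now come to the main step of the paper.

\begin{proposition}[Random exposure]\label{prop:joint}
Let $w\in\RR^n$ and $v\in\RR^p$ be $D$-diffuse, and let
$t\ge\max(\kappa/D,e^{-\kappa})$. Then for all $a\in\RR^n$, $b\in\RR^p$ and
$r>0$,
\[
\PP\big(\norm{Mv-a}^2+\norm{M^\T w-b}^2\le r^2\big)
\le e^{r^2/t^2}\Big(\frac{50\,t}{\gamma}\Big)^{n+p}.
\]
\end{proposition}

\begin{proof}
Call the rows and columns of $M$ its \emph{lines}. The $n+p$ coordinates of
$Mv-a$ and $M^\T w-b$ are indexed by the lines, and the coordinate $Z_\ell$
depends only on the entries of the line $\ell$. Put $F=\prod_\ell f(Z_\ell/t)$.
Since $F\ge\exp(-\sum_\ell Z_\ell^2/t^2)$, the probability in question is at
most $e^{r^2/t^2}\EE F$.

Fix distinct labels $\tau_\ell\in[0,1]$, and reveal the lines in decreasing
order of label. Let $R_\ell$ be the set of lines that cross $\ell$ and have a
smaller label. When $\ell$ is reached, its unrevealed entries are exactly those
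indexed by $R_\ell$. Set $Q^{(\ell)}=Q_t(v_{R_\ell})$ if $\ell$ is a row, and
$Q^{(\ell)}=Q_t(w_{R_\ell})$ if $\ell$ is a column. By \eqref{eq:Q}, the
conditional expectation of $f(Z_\ell/t)$ given the earlier lines is at most
$Q^{(\ell)}$. The earlier lines determine the earlier factors of $F$, so the
tower property gives
\[
\log\EE F\le\sum_\ell\log Q^{(\ell)}.
\]

The left side does not depend on the labels, so we may average the right side
over independent uniform labels. Jensen's inequality, applied conditionally on
$\tau_\ell$, yields
\[
\log\EE F\le\sum_\ell\int_0^1\log\EE\big[Q^{(\ell)}\mid\tau_\ell=q\big]\,dq.
\]
Given $\tau_\ell=q$, the set $R_\ell$ is $q$-random. For $q\ge2/\kappa$ we use
Lemma \ref{lem:one}, and for $q<2/\kappa$ we use $Q^{(\ell)}\le1\le te^\kappa$.
Each integral is therefore at most
\[
\int_0^1\log\frac{4t}{\gamma\sqrt q}\,dq+\frac2\kappa\cdot\kappa
=\log\frac{4t}{\gamma}+\frac52\le\log\frac{50\,t}{\gamma}.\qedhere
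\]
\end{proof}

\section{Compressible singular vectors}\label{sec:comp}

Let $u,v$ be unit vectors with $\Sigma^{1/2}Mv=\sigma u$ and
$M^\T\Sigma^{1/2}u=\sigma v$ for some $\sigma\ge0$. As in \cite{CLOS}, it is
convenient to replace $u$ by $w=\Sigma^{1/2}u$. We call $(\sigma,w,v)$ a
\emph{singular triple} of $M$. It satisfies
\begin{equation}\label{eq:triple}
Mv=\sigma\Sigma^{-1}w,\qquad M^\T w=\sigma v,\qquad
L^{-1}\le\norm{w},\norm{v}\le L,
\end{equation}
and on $\mathcal B_K$ we also have $\sigma\le KL\sqrt n$.

\begin{proposition}\label{prop:comp}
There is a constant $\gamma\in(0,1]$ such that the following holds on
$\mathcal B_K$, outside an event of probability $Ce^{-cn}$. For every singular
triple $(\sigma,w,v)$ and both $z\in\{w,v\}$,
\begin{equation}\label{eq:start}
\norm{\theta z}_\xi\ge\gamma\theta\qquad\text{for all }0\le\theta\le\gamma\sqrt n.
\end{equation}
\end{proposition}

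\begin{proof}
By \eqref{eq:triple}, we have $B^\T SBz=\sigma^2Tz$, where
$(B,S,T)=(M,\Sigma,I)$ if $z=v$, and $(B,S,T)=(M^\T,I,\Sigma^{-1})$ if $z=w$. We
treat the two cases together. Let $0<\eta\le\min(\lambda_0/2,1/(2L))$ be a
constant to be chosen.

Fix a set $J$ of $\lfloor\eta n\rfloor$ columns of $B$, a vector $z_0$ supported
on $J$ with $\norm{z_0}\ge1/(2L)$, and a vector $a$. The vector $y=SBz_0$
depends only on the columns in $J$. By Lemma \ref{lem:weak},
$\norm{y}\ge\sqrt{\rho p}/(2L^3)$ except with probability $e^{-\rho p}$.
Condition on such columns, and apply the same lemma to the coordinates of
$B^\T y-a$ outside $J$, of which there are at least $p/2$. This gives
$\norm{B^\T y-a}>\sqrt{\rho p/2}\,\norm{y}$ except with probability
$e^{-\rho p/2}$. Thus, with $c_1=\rho\lambda_0/(3L^3)$,
\begin{equation}\label{eq:fixed}
\PP\big(\norm{B^\T SBz_0-a}\le c_1n\big)\le2e^{-c_1n}.
\end{equation}

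Suppose now that $\mathcal B_K$ holds and $\norm{z_{J^c}}\le\eta$ for some
singular triple and some $J$ of this size. Then $z$ is within $2\eta$ of a point
$z_0$ in a fixed $\eta$-net of $\{x\in\RR^J:1/(2L)\le\norm{x}\le L\}$. Also,
$\sigma^2$ is within $\eta n$ of an integer multiple $\mu$ of $\eta n$ in
$[0,K^2L^2n]$. Hence
\[
\norm{B^\T SBz_0-\mu Tz_0}\le2\eta\norm{B^\T SB-\sigma^2T}+\eta n\norm{Tz_0}
\le5K^2L^4\eta n.
\]
There are at most $(e/\eta)^{\eta n}(3L/\eta)^{\eta n}(1+K^2L^2/\eta)$ choices
of $(J,z_0,\mu)$. Choose $\eta$ so small that $5K^2L^4\eta\le c_1$ and
$(3eL/\eta^2)^\eta\le e^{c_1/2}$. By \eqref{eq:fixed} and a union bound, our
supposition has probability at most $Ce^{-c_1n/2}$.

Off this event, on $\mathcal B_K$, we have $\norm{z_{J^c}}>\eta$ whenever
$|J|\le\eta n$. Put $\gamma=\min(\eta/2,s_0\sqrt\eta/L)$. If
$0\le\theta\le\gamma\sqrt n$, the set $J=\{j:|\theta z_j|>s_0\}$ has at most
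$\theta^2L^2/s_0^2\le\eta n$ elements. So \eqref{eq:norm} gives
$\norm{\theta z}_\xi^2\ge\theta^2\eta^2/2\ge\gamma^2\theta^2$.
\end{proof}

\section{Incompressible singular vectors}\label{sec:incomp}

Let $\gamma$ be given by Proposition \ref{prop:comp}, and put
\[
\kappa=\eps\sqrt n,\qquad D_*=\kappa e^\kappa,
\]
where $0<\eps\le\gamma/2$ is a constant to be chosen. In this section the
constants $C$ do not depend on $\eps$. We first show that vectors with
arithmetic structure can be covered more cheaply than the whole ball, by a
factor of order $\eps$ in each dimension.

\begin{lemma}\label{lem:net}
Let $m\in\{n,p\}$, $D\ge\gamma\sqrt n/2$ and $t=\kappa/D$. The set
\[
\{z\in\RR^m:\norm{z}\le L,\ \norm{Dz}_\xi\le2\kappa\}
\]
is a union of at most $(C\eps/t)^m$ sets of diameter at most $6t$.
\end{lemma}

\begin{proof}
Tile $\RR^m$ by cubes of side $s_0/D$. If two points $z,z'$ of the set lie in
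the same cube, then Lemma \ref{lem:norm} gives
\[
D\norm{z-z'}\le\sqrt2\,\norm{Dz-Dz'}_\xi\le4\sqrt2\,\kappa,
\]
so $\norm{z-z'}\le6t$. Each cube has diameter at most $2/\gamma$, so the cubes
that meet the set lie in a ball of radius $L+2/\gamma$. By comparing volumes,
their number is at most $(CD/\sqrt m)^m$. Finally,
$D/\sqrt m\le\eps/(t\sqrt{\lambda_0})$.
\end{proof}

\begin{theorem}\label{thm:diffuse}
If $\eps$ is a sufficiently small constant, then the following holds on
$\mathcal B_K$, outside an event of probability $Ce^{-cn}$. In every singular
triple $(\sigma,w,v)$, both $w$ and $v$ are $D_*$-diffuse.
\end{theorem}

\begin{proof}
Suppose that $\mathcal B_K$ holds, and that some singular triple satisfies
\eqref{eq:start} for both vectors but violates the conclusion. Let $D$ be the
largest integer such that $w$ and $v$ are both $D$-diffuse. Then
$\gamma\sqrt n/2\le D<D_*$. By maximality, $\norm{\theta z}_\xi<\kappa$ for some
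$z\in\{w,v\}$ and $\theta\in(D,D+1]$. Lemma \ref{lem:norm} then gives
$\norm{Dz}_\xi\le\kappa+L\le2\kappa$. So the triple belongs to the deterministic
set $\mathcal T_D$ of all $(\sigma,w,v)$ such that
\begin{itemize}
\item $0\le\sigma\le KL\sqrt n$ and $\norm{w},\norm{v}\le L$;
\item $w$ and $v$ are $D$-diffuse;
\item $\min(\norm{Dw}_\xi,\norm{Dv}_\xi)\le2\kappa$.
\end{itemize}

Fix $D$ and let $t=\kappa/D$, so that $e^{-\kappa}\le t\le1$. We cover
$\mathcal T_D$ by cells in which $w$ and $v$ vary by at most $6t$ and $\sigma$
varies by at most $t\sqrt n$. Use Lemma \ref{lem:net} for the vector that
attains the minimum, a $t$-net of the ball of radius $L$ for the other vector,
and at most $2KL/t$ intervals for $\sigma$. As $p\le n$, the number of cells is
at most
\[
C^n\eps^p\,t^{-(n+p+1)}.
\]
In each cell that meets $\mathcal T_D$, fix a point
$(\sigma_0,w_0,v_0)\in\mathcal T_D$. If $\mathcal B_K$ holds and the cell
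contains a singular triple, then \eqref{eq:triple} and the triangle inequality
give
\[
\norm{Mv_0-\sigma_0\Sigma^{-1}w_0}\le13KL^3t\sqrt n,\qquad
\norm{M^\T w_0-\sigma_0v_0}\le13KL^3t\sqrt n.
\]
Since $w_0$ and $v_0$ are $D$-diffuse, Proposition \ref{prop:joint} bounds the
probability of these two inequalities by $C^nt^{n+p}$.

Summing over the cells and over the integers $D<D_*$, we see that our
supposition has probability at most
\[
D_*\,C^n\eps^pe^\kappa\le\big(e^3C\eps^{\lambda_0}\big)^n.
\]
This is at most $e^{-n}$ if $\eps$ is small enough. Adding the exceptional
probability from Proposition \ref{prop:comp} completes the proof.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

The link between gaps and singular vectors is a form of the inequality used in
\cite[Section 4]{NTV} and \cite[Fact 2.2]{Han}.

\begin{lemma}\label{lem:gap}
Let $A$ be an $n\times p$ matrix with $p\le n$, and let $A'$ be obtained by
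deleting its $j$-th column $a_j$. Fix $1\le i\le p-1$. Let $(u,v)$ and $(u',v')$
be the $i$-th pairs of left and right unit singular vectors in singular value
decompositions of $A$ and $A'$. Then
\[
|v_j|\,|\langle u',a_j\rangle|\le2\big(\sigma_i(A)-\sigma_{i+1}(A)\big).
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_i(A)$ and $\sigma'=\sigma_i(A')$. Cauchy's interlacing
theorem, applied to $A^\T A$, gives $\sigma_{i+1}(A)\le\sigma'\le\sigma$. Let
$\bar v$ be $v$ with its $j$-th coordinate deleted. Then
$\sigma u=A'\bar v+v_ja_j$ and $\sigma\bar v=A'^\T u$. Taking inner products
with $u'$ and $v'$ respectively, we get
\[
\sigma\langle u',u\rangle=\sigma'\langle v',\bar v\rangle+v_j\langle u',a_j\rangle,
\qquad
\sigma\langle v',\bar v\rangle=\sigma'\langle u',u\rangle.
\]
Adding these gives
$v_j\langle u',a_j\rangle=(\sigma-\sigma')(\langle u',u\rangle+\langle v',\bar v\rangle)$.
\end{proof}

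\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X_j$ be the $j$-th column of $M$, and let $M^{(j)}$ be $M$ with this column
deleted. We choose $\gamma$ and $\eps$ with $\lambda_0/2$ in place of
$\lambda_0$, so that Sections \ref{sec:comp} and \ref{sec:incomp} apply to $M$
and to every $M^{(j)}$. Since $e^{-\kappa}=e^{-\eps\sqrt n}$ and the event in
the theorem increases with $\delta$, we may assume $\delta\ge e^{-\kappa}$. Put
$t=2\delta$.

Fix $i$. Let $v$ be the $i$-th right singular vector of $\Sigma^{1/2}M$. Let
$u^{(j)}$ be the $i$-th left singular vector of $\Sigma^{1/2}M^{(j)}$, chosen as
a measurable function of $M^{(j)}$. Set $w^{(j)}=\Sigma^{1/2}u^{(j)}$ and
$Y_j=\langle X_j,w^{(j)}\rangle$. If $\sigma_i-\sigma_{i+1}\le\delta n^{-1/2}$,
then Lemma \ref{lem:gap} gives $\sqrt n\,|v_j||Y_j|\le t$, and so
\[
\min(1,nv_j^2)\le2f(Y_j/t)\qquad\text{for every }j.
\]
If, in addition, $v$ satisfies \eqref{eq:start}, then \eqref{eq:norm} gives
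\[
\gamma^4n\le\norm{\gamma\sqrt n\,v}_\xi^2\le\sum_{j=1}^p\min(1,nv_j^2)
\le2\sum_{j=1}^pf(Y_j/t).
\]
By Proposition \ref{prop:comp} and Markov's inequality,
\begin{equation}\label{eq:markov}
\PP\big(\sigma_i-\sigma_{i+1}\le\delta n^{-1/2}\wedge\mathcal B_K\big)
\le Ce^{-cn}+\frac{2}{\gamma^4n}\sum_{j=1}^p
\EE\big[f(Y_j/t)\mathbf 1_{\mathcal B_K}\big].
\end{equation}

On $\mathcal B_K$ we have $\norm{M^{(j)}}\le K\sqrt n$. By Theorem
\ref{thm:diffuse}, the probability that $\mathcal B_K$ holds and $w^{(j)}$ is
not $D_*$-diffuse is therefore at most $Ce^{-cn}$. Condition on any $M^{(j)}$
for which $w^{(j)}$ is $D_*$-diffuse. The column $X_j$ is independent of
$M^{(j)}$, and $t\ge e^{-\kappa}=\kappa/D_*$. So \eqref{eq:Q} and Lemma
\ref{lem:one} with $q=1$ bound the conditional expectation of $f(Y_j/t)$ by
$4t/\gamma$. Since $f\le1$, each expectation in \eqref{eq:markov} is at most
$8\delta/\gamma+Ce^{-cn}$, and the theorem follows.
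\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CLOS}]
The inequality $\sigma_i^2-\sigma_{i+1}^2\le\sigma_{i+1}\delta n^{-1/2}$ implies
$\sigma_i-\sigma_{i+1}\le\delta n^{-1/2}$. This is trivial if $\sigma_i=0$, and
otherwise we divide by $\sigma_i+\sigma_{i+1}$. Let $C,c$ be the constants of
Theorem \ref{thm:main}, and take $c'=\min(1,c)/4$. Since $\log n\le4n^{1/4}$,
\[
\log\frac1\delta\le\frac{c'}{\alpha}\log n\le c'n^{1/4}\log n\le c\sqrt n.
\]
Thus $e^{-c\sqrt n}\le\delta$, and Theorem \ref{thm:main} bounds the probability
by $2C\delta\le2C\delta/\sqrt\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
Apply Theorem \ref{thm:main} with $\delta/n$ in place of $\delta$, sum over $i$,
and decrease $c$ to absorb the factor $n$ in the error term. The last statement
is the case $\delta=0$.
\end{proof}

\end{document}
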